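\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\var}{\varnothing}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\MA}{\mathrm{MA}_{\w_1}}
\newcommand{\up}{{\uparrow}}
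\newcommand{\dn}{{\downarrow}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\baselineskip=17pt

\title{Nyikos inverse semigroups, towers and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardyla proved that an inverse topological semigroup is compact if it is locally compact and Nyikos (that is, regular, separable, first-countable and countably compact), and conjectured that local compactness is redundant. We show that this conjecture is independent of ZFC. It follows from $\MA$ for posets of precaliber $\w_1$, and it fails for a zero-dimensional semilattice if $\mathfrak t=\w_1$. Its failure is also consistent with $\MA$ for $\sigma$-linked posets. In ZFC, we prove that a first-countable countably compact inverse topological semigroup is compact exactly when it has no strictly monotone $\w_1$-sequence of idempotents.
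\end{abstract}

\section{Introduction}
By a space we always mean a Hausdorff space. As in~\cite{B}, a space is {\em Nyikos} if it is regular, separable, first-countable and countably compact. The name refers to a question that goes back to 1986.

\begin{problem}[Nyikos]
Can a noncompact Nyikos space be constructed in ZFC?
\end{problem}

Franklin and Rajagopalan~\cite{FR} obtained such a space from $\mathfrak t=\w_1$, and Nyikos and Vaughan~\cite{NV} obtained consistent examples from gaps. By work of Ostaszewski and van Douwen, examples also exist if $\mathfrak b=\mathfrak c$, and hence under Martin's Axiom. The history of the problem is surveyed in~\cite{B}, and the cardinals $\mathfrak t$, $\mathfrak b$, $\mathfrak c$ are treated in~\cite{Blass}.

A semigroup $S$ is {\em inverse} if every $x\in S$ has exactly one $x^{-1}\in S$ with $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. Its idempotents then commute, so they form a semilattice $E(S)$, ordered by $e\leq f\Leftrightarrow ef=e$. An {\em inverse topological semigroup} is an inverse semigroup with a topology making multiplication jointly continuous. The following theorem and conjecture are from~\cite{B}.

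\begin{theorem}[Bardyla]\label{thB}
If an inverse topological semigroup is Nyikos and locally compact, then it is compact.
\end{theorem}

\begin{conjecture}[Bardyla]\label{conj}
Theorem~\ref{thB} remains true without local compactness.
\end{conjecture}

For a class $\Gamma$ of posets, $\MA(\Gamma)$ says that any $\w_1$ dense subsets of a poset in $\Gamma$ are met by one filter. A poset has {\em precaliber $\w_1$} if each of its uncountable subsets has an uncountable centered subset. Such posets are ccc, and they include the $\sigma$-centered ones. Our main result settles the conjecture.

\begin{mainthm}\label{main}
Conjecture~\ref{conj} is independent of ZFC. More precisely:
\begin{enumerate}[label=(\roman*)]
\item $\MA(\text{precaliber }\w_1)$ implies that all Nyikos inverse topological semigroups are compact;
\item if $\mathfrak t=\w_1$, then there is a noncompact zero-dimensional Nyikos topological semilattice.
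\end{enumerate}
\end{mainthm}

By an {\em $\w_1$-chain} we mean a strictly increasing or strictly decreasing sequence of length $\w_1$. Part (i) rests on the next theorem of ZFC. For Tychonoff Nyikos semilattices it was proved in~\cite{B} by means of the Stone--\v Cech compactification, which is not available in our setting.

\begin{theorem}\label{crit}
Let $S$ be a first-countable countably compact inverse topological semigroup. Then these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S$ is compact;
\item $E(S)$ is compact;
\item $E(S)$ has no $\w_1$-chain.
\end{enumerate}
\end{theorem}

The inequality $\mathfrak t>\w_1$ is equivalent to $\MA(\sigma\text{-centered})$ (see~\cite{Blass}). So Main Theorem~\ref{main} suggests that the conjecture might be equivalent to $\mathfrak t>\w_1$. This is not so. Even the axiom for {\em $\sigma$-linked} posets, that is, for countable unions of sets of pairwise compatible conditions, is too weak.

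\begin{theorem}\label{linked}
It is consistent with ZFC that $\MA(\sigma\text{-linked})$ holds, $\mathfrak t=\mathfrak c=\w_2$, and there is a noncompact zero-dimensional Nyikos topological semilattice.
\end{theorem}

The model built for Theorem~\ref{linked} conflicts with a statement on gaps published in~\cite{Sp}; see Remark~\ref{gaps}. No other theorem of this paper uses that model.

We prove Theorem~\ref{crit} in Section~\ref{s2}. In Section~\ref{s3} we use Martin's Axiom to exclude $\w_1$-chains from Nyikos semilattices. Section~\ref{s4} turns suitable chains in $\mathcal P(\w)/\mathrm{fin}$ into noncompact Nyikos semilattices, and Section~\ref{s5} applies this to Theorem~\ref{linked}. Main Theorem~\ref{main} and some consequences are derived in Section~\ref{s6}.

\section{Chains and compactness in inverse semigroups}\label{s2}

In a topological semilattice the sets $\up x=\{y: x\leq y\}$ and $\dn x=\{y: y\leq x\}$ are closed. Adjoining an isolated identity affects none of the properties we study. So in this section and the next, a semilattice denoted by $X$ is assumed to have an identity $1$. We use the standard facts that a first-countable countably compact space is regular and sequentially compact, and that countably compact subsets of first-countable spaces are closed.

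\begin{lemma}[Folklore]\label{mono}
Let $X$ be a countably compact topological semilattice.
\begin{enumerate}[label=(\arabic*)]
\item Increasing $\w$-sequences converge to their suprema, and decreasing ones converge to their infima.
\item A nonempty countable set $A\subseteq X$ has an infimum, which is a limit of nonempty finite products of elements of $A$.
\item For every sequence $(x_n)_{n\in\w}$, the point $\liminf x_n=\lim_n\inf_{i\geq n}x_i$ exists and lies below every cluster point of the sequence.
\item If $X$ has no increasing $\w_1$-chain, then every nonempty closed subset of $X$ has a maximal element.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the sets $\up x$ and $\dn x$ are closed, a cluster point of an increasing (decreasing) sequence is its supremum (infimum). In a countably compact space, a sequence with only one cluster point converges. This gives (1), and (2) follows by considering partial products. For (3), note that the points $a_n=\inf_{i\geq n}x_i$ increase and that each $\up a_n$ contains all cluster points of $(x_n)$. If (4) failed for some closed set, we could build an increasing $\w_1$-chain in it, using (1) at limit steps.
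\end{proof}

The selection of points in the next proof is reminiscent of the Galvin--Glazer proof of Hindman's theorem. Ultrafilter methods of this kind are applied to complete semilattices in~\cite{OK}.

\begin{proposition}\label{complete}
A regular countably compact topological semilattice $X$ of countable tightness with no $\w_1$-chain is compact.
\end{proposition}

\begin{proof}
Let $\U$ be a maximal centered family of closed subsets of $X$. We must show that $\bigcap\U\neq\var$. By countable compactness and maximality, $\U$ is closed under countable intersections, and every closed set outside $\U$ misses a member of $\U$. Hence for every $F\in\U$ and every countable family $\mathcal H$ of closed sets there is $w\in F$ such that
\begin{equation}\label{gen}
w\in H\iff H\in\U\qquad\text{for all }H\in\mathcal H.
\end{equation}
For a closed set $C\subseteq X$ put
$$C'=\{a\in X:\{w: aw\in C\}\in\U\},\quad\text{and let}\quad B=\{a\in X:\up a\in\U\}.$$
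These sets are closed. Indeed, let $a$ lie in the closure of a countable set $A\subseteq C'$. Then $F=\{w: Aw\subseteq C\}\in\U$ and $aF\subseteq C$, so $a\in C'$. Likewise, if $a$ lies in the closure of a countable set $A\subseteq B$, then $\up a\supseteq\bigcap_{b\in A}\up b\in\U$.

\begin{claim}\label{cl}
If $F\in\U$ and $W\supseteq F$ is open, then $\inf A\in B\cap\overline W$ for some nonempty countable set $A\subseteq F$.
\end{claim}

\begin{proof}
Let $C_0=X\setminus W$ and $C_{k+1}=C_k'$. We choose $w_\alpha\in F$ for $\alpha<\w_1$ by recursion. At step $\alpha$, put $a_\alpha=\inf_{\beta<\alpha}w_\beta$, where $a_0=1$. Let $\mathcal H$ consist of $\up a_\alpha$ and of the sets $\{w:aw\in C_k\}$, where $k\in\w$ and $a$ is $1$ or a finite product of earlier terms. Take $w_\alpha$ as in~\eqref{gen}. For $\beta_1<\dots<\beta_k$ we obtain
$$w_{\beta_1}\cdots w_{\beta_k}\in C_0\iff w_{\beta_1}\cdots w_{\beta_{k-1}}\in C_1\iff\dots\iff 1\in C_k.$$
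So, for each $k\geq1$, either all such products of length $k$ lie in $W$ or none does.

Let $y\in F$ be a cluster point of $(w_n)_{n\in\w}$. As $y^k=y\in W$, some neighborhood $V$ of $y$ satisfies $V^k\subseteq W$. Hence some product of length $k$ lies in $W$, and therefore all do. By Lemma~\ref{mono}(2), $a_\alpha\in\overline W$ for all $\alpha\geq1$. Since $X$ has no decreasing $\w_1$-chain, $a_{\alpha+1}=a_\alpha$ for some $\alpha\geq1$. Then $w_\alpha\in\up a_\alpha$, and~\eqref{gen} gives $a_\alpha\in B$.
\end{proof}

In particular $B\neq\var$, so $B$ has a maximal element $x$. Suppose that $x\notin F$ for some $F\in\U$. We may assume that $F\subseteq\up x$. By regularity there is an open set $W\supseteq F$ with $x\notin\overline W$. Claim~\ref{cl} now gives an element of $B$ strictly above $x$, which is impossible. Thus $x\in\bigcap\U$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{crit}}]
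The set $E=E(S)$ is closed in $S$. This gives (i)~$\Rightarrow$~(ii) and, by Proposition~\ref{complete}, also (iii)~$\Rightarrow$~(ii).

(ii) $\Rightarrow$ (iii): Suppose that $(l_\alpha)_{\alpha<\w_1}$ is strictly increasing in $E$, and take $z\in\bigcap_\alpha\overline{\{l_\beta:\beta\geq\alpha\}}$. Then $z\geq l_\alpha$ for all $\alpha$. But $z$ is a limit of a sequence of points $l_\beta$, so $z\leq l_\alpha$ for some $\alpha$, a contradiction. Decreasing chains are treated symmetrically.

(ii) $\Rightarrow$ (i): Inversion is continuous in $S$, as was shown in~\cite{BG}. Indeed, if $x_n\to x$, then the limit $y$ of any convergent subsequence of $(x_n^{-1})$ satisfies $xyx=x$ and $yxy=y$. By sequential compactness, $x_n^{-1}\to x^{-1}$. Hence the map
$$\pi\colon S\to E\times E,\qquad \pi(x)=(xx^{-1},x^{-1}x),$$
is continuous. It is closed, because $S$ is countably compact and $E\times E$ is first-countable. The fiber $H_e=\pi^{-1}(e,e)$ is a first-countable countably compact topological group. It is metrizable by the Birkhoff--Kakutani theorem, and so compact. If $s,x\in\pi^{-1}(e,f)$, then $xs^{-1}\in H_e$ and $x=(xs^{-1})s$. So $\pi^{-1}(e,f)$ is a closed subset of the compact set $H_es$. Thus $\pi$ is a closed map with compact fibers into a compact space, and $S$ is compact by~\cite[Theorem 3.7.2]{Eng}.
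\end{proof}

\section{Nyikos semilattices under Martin's Axiom}\label{s3}

Fix a Nyikos topological semilattice $X$, a countable dense set $D\subseteq X$, and a countable base $\mathcal B(x)$ of open neighborhoods at each $x\in X$. For $N\subseteq X$ and $a\in X$ put $N/a=\{x\in X:ax\in N\}$. For $l\in X$ let $\OO(l)=\{U/l:U\in\mathcal B(l)\}$. This is a countable family of open neighborhoods of $1$. Since $u\in\overline{U/l}$ implies $lu\in\overline U$, we have
\begin{equation}\label{above}
\bigcap\{\overline O:O\in\OO(l)\}\subseteq\up l.
\end{equation}

\begin{definition}
A family $\N$ of open neighborhoods of $1$ is {\em admissible} if it contains $X$, is closed under finite intersections, and contains $N/a$ whenever $a\in N\in\N$. For such a family let $\MM(\N)=D^{<\w}\times\N$. We put $(t',N')\leq(t,N)$ if $t'=t\cat(d_1,\dots,d_k)$ for some $k\geq0$ and $d_1\cdots d_kN'\subseteq N$. The sequence $t$ is the {\em stem} of $(t,N)$.
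\end{definition}

Conditions with a common stem form a centered set, so $\MM(\N)$ is $\sigma$-centered. Moreover,
\begin{equation}\label{step}
(t\cat d,N/d)\leq(t,N)\qquad\text{for every }d\in D\cap N.
\end{equation}
Therefore the set $\Delta(O,k)=\{(t,N):|t|\geq k,\ N\subseteq O\}$ is dense for all $O\in\N$ and $k\in\w$.

\begin{lemma}\label{generic}
Let $O\in\N$, and let $G\subseteq\MM(\N)$ be a downward directed set meeting $\Delta(O,k)$ for all $k$. Then the union of the stems in $G$ is a sequence $(d_n)_{n\in\w}$ with $\liminf d_n\in\overline O$.
\end{lemma}

\begin{proof}
Let $(t,N)\in G\cap\Delta(O,k)$ and $n=|t|$. This condition has extensions $(t',N')\in G$ with arbitrarily long stems, and $1\in N'$. Hence $d_n\cdots d_m\in O$ for infinitely many $m$, and $\inf_{i\geq n}d_i\in\overline O$. This holds for infinitely many $n$, so $\liminf d_n\in\overline O$.
\end{proof}

\begin{lemma}\label{inter}
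Assume $\MA(\sigma\text{-centered})$. Let $M\subseteq X$, and let $\OO$ be a family of open neighborhoods of $1$ with $OM\subseteq O$ for all $O\in\OO$. If $|M|,|\OO|\leq\w_1$, then $M$ has a lower bound that belongs to $\overline O$ for every $O\in\OO$.
\end{lemma}

\begin{proof}
The family $\N$ of all open sets $N\ni1$ with $NM\subseteq N$ is admissible, and each of its members contains $M$. Let $m\in M$, $V\in\mathcal B(m)$ and $k\in\w$. By~\eqref{step}, the conditions whose stem has a term in $V$ at a place beyond $k$ form a dense set. Take a filter meeting all these sets and all $\Delta(O,k)$ with $O\in\OO\cup\{X\}$. The resulting sequence $(d_n)$ clusters at every point of $M$. By Lemmas~\ref{mono}(3) and~\ref{generic}, $\liminf d_n$ is as required.
\end{proof}

Given an increasing $\w_1$-chain, we shall produce $\w_1$ upper bounds of it for which Lemma~\ref{inter} fails. The poset is modelled on Kunen's indestructible gaps and on the known fact that, under Martin's Axiom and $\neg$CH, every $\w_1$-tower is half of a gap (see~\cite{BC,Sch,Sp}).

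\begin{proposition}\label{inc}
Under $\MA(\text{precaliber }\w_1)$, the semilattice $X$ has no increasing $\w_1$-chain.
\end{proposition}

\begin{proof}
Suppose that $L=(l_\alpha)_{\alpha<\w_1}$ is strictly increasing. Let $\N_\gamma$ be the family of open sets $N\ni1$ with $N/l_\gamma=N$. If $N\in\N_\gamma$ and $u\geq l_\gamma$, then $N/u=N/(l_\gamma u)=N$. Thus
\begin{equation}\label{inv}
N/u=N\ \text{ and }\ u\in N\qquad\text{whenever }N\in\N_\gamma\text{ and }u\geq l_\gamma.
\end{equation}
Each $\N_\gamma$ is admissible, and these families increase by~\eqref{inv}. So $\N=\bigcup_\gamma\N_\gamma$ is admissible. It contains $\OO=\bigcup_\gamma\OO(l_\gamma)$.

For $\beta<\w_1$ take an open neighborhood $U$ of $l_{\beta+1}$ whose closure misses $\dn l_\beta$, and put $O_\beta=U/l_{\beta+1}$. Then $O_\beta\in\N$. Multiplication by $l_{\beta+1}$ fixes every point of $\dn l_\beta$, so $\overline{O_\beta}\cap\dn l_\beta=\var$.

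Let $\PP$ consist of the finite partial functions $p$ from $\w_1$ to $\MM(\N)$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item for $\alpha\in\dom p$, all terms of the stem of $p(\alpha)$ lie in $O_\alpha$;
\item for $\alpha<\beta$ in $\dom p$, some term of the stem of $p(\alpha)$ lies outside $O_\beta$.
\end{enumerate}
Put $q\leq p$ if $\dom q\supseteq\dom p$ and $q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom p$.

For $p\in\PP$ fix $\gamma(p)<\w_1$ above $\dom p$ such that $\N_{\gamma(p)}$ contains $O_\alpha$ and the second coordinate of $p(\alpha)$ for each $\alpha\in\dom p$. We record an extension property.
\begin{itemize}
\item[$(*)$] If $\alpha\in\dom p$ and $Y\subseteq\w_1\setminus\gamma(p)$ is finite, then $p(\alpha)$ has an extension whose stem lies in $O_\alpha$ and has a term outside $\bigcup_{\beta\in Y}O_\beta$.
\end{itemize}
Indeed, if $p(\alpha)=(t,N)$, then the open set $(N\cap O_\alpha)\setminus\bigcup_{\beta\in Y}\overline{O_\beta}$ contains $l_{\gamma(p)}$. So it meets $D$, and~\eqref{step} applies.

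\begin{claim}
The poset $\PP$ has precaliber $\w_1$.
\end{claim}

\begin{proof}
From any uncountable subset of $\PP$ we can select distinct conditions $p_\xi$, $\xi<\w_1$, with the following properties. Their domains form a $\Delta$-system with root $R$. The stems at the points of $R$ do not depend on $\xi$. The sets $Y_\xi=\dom p_\xi\setminus R$ lie above $R$, and $Y_\eta\cap\gamma(p_\xi)=\var$ for $\xi<\eta$.

Let $\Xi\subseteq\w_1$ be finite and nonempty. For $\alpha\in R$ let $q(\alpha)$ be a common extension of the $p_\xi(\alpha)$, $\xi\in\Xi$, with the same stem. For $\xi\in\Xi$ and $\alpha\in Y_\xi$ obtain $q(\alpha)\leq p_\xi(\alpha)$ from $(*)$ with $Y=\bigcup\{Y_\eta:\xi<\eta\in\Xi\}$. Then $q\in\PP$, and $q\leq p_\xi$ for all $\xi\in\Xi$.
\end{proof}

Given $p$ and $\beta\geq\gamma(p)$, we can apply $(*)$ with $Y=\{\beta\}$ at every coordinate and then add the value $(\var,X)$ at $\beta$. Hence $\{p:\dom p\not\subseteq\gamma\}$ is dense for every $\gamma<\w_1$. Next let $\alpha<\w_1$, $O\in\OO$ and $k\in\w$. Consider the conditions $p$ such that either $p(\alpha)\in\Delta(O,k)$ or no extension of $p$ has $\alpha$ in its domain. They form a dense set, since~\eqref{step} can always be applied with $d\in D\cap N\cap O_\alpha$.

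Let $G$ be a filter meeting all these sets. Then $A=\bigcup_{p\in G}\dom p$ is uncountable, and each $\alpha\in A$ receives a sequence $(d^\alpha_n)_{n\in\w}$. Its range $D_\alpha$ satisfies
\begin{equation}\label{luzin}
D_\alpha\subseteq O_\alpha,\qquad\text{and}\qquad D_\alpha\not\subseteq O_\beta\ \text{ for }\alpha<\beta\in A.
\end{equation}
By Lemma~\ref{generic} and~\eqref{above}, $u_\alpha=\liminf_n d_n^\alpha$ is an upper bound of $L$. By~\eqref{inv}, Lemma~\ref{inter} applies to $\{u_\alpha:\alpha\in A\}$ and $\OO$. Together with~\eqref{above}, it gives an upper bound $u$ of $L$ such that $u\leq u_\alpha$ for all $\alpha\in A$.

Each $O_\beta$ is a neighborhood of $u$. So there are $V\in\mathcal B(u)$ and an uncountable set $A'\subseteq A$ with $V\subseteq O_\beta$ for all $\beta\in A'$. The open set $W=V/u$ contains $\up u$, and $W\subseteq O_\beta/u=O_\beta$ for $\beta\in A'$. All cluster points of $(d_n^\alpha)_n$ lie in $\up u_\alpha\subseteq W$. By countable compactness, $D_\alpha\setminus W$ is a finite subset of $D$. Hence there are $\alpha<\beta$ in $A'$ with $D_\alpha\setminus W=D_\beta\setminus W$. Then $D_\alpha\subseteq W\cup D_\beta\subseteq O_\beta$, contrary to~\eqref{luzin}.
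\end{proof}

\begin{proposition}\label{dec}
Under $\MA(\text{precaliber }\w_1)$, the semilattice $X$ has no decreasing $\w_1$-chain.
\end{proposition}

\begin{proof}
Suppose that $M=\{m_\alpha:\alpha<\w_1\}$ is strictly decreasing. The set of lower bounds of $M$ is closed, and it is nonempty by Lemma~\ref{inter}. By Proposition~\ref{inc} and Lemma~\ref{mono}(4), it has a maximal element $j$. By first countability, every point of $C=\overline M\cup\{1\}$ lies above some $m_\alpha$, so $j\notin C$. Choose an open set $W\supseteq C$ with $j\notin\overline W$, and put
$$O=\{x\in X:xC\subseteq W\}.$$
Then $1\in O\subseteq W$, and $OM\subseteq O$ because $MC\subseteq C$. The set $O$ is open. Indeed, if $x_n\to x$ and $x_nc_n\notin W$ with $c_n\in C$, then a subsequence of $(c_n)$ converges to some $c\in C$, and $xc\notin W$.

Since $jM=\{j\}$, we also have $NM\subseteq N$ for all $N\in\OO(j)$. Apply Lemma~\ref{inter} to $M$ and $\{O\}\cup\OO(j)$. We get a lower bound $u$ of $M$ with $u\in\overline W$ and, by~\eqref{above}, $u\geq j$. Thus $u>j$, contradicting the choice of $j$.
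\end{proof}

\section{Noncompact Nyikos semilattices}\label{s4}

We take the compact semilattice of ideals of a discrete semilattice, familiar from the duality theory of~\cite{HMS}, and delete points of uncountable character. Using an inextendible tower or a gap to retain countable compactness after such a deletion is the idea behind the spaces of~\cite{FR,NV}.

For $a,b\subseteq\w$ write $a\subseteq^*b$ if $a\setminus b$ is finite. For subsets of $\w$, order-theoretic terms (bound, cofinal, largest, increasing, and so on) refer to $\subseteq^*$.

\begin{definition}
A {\em $*$-chain} is a family $\C\subseteq\mathcal P(\w)$ of pairwise $\subseteq^*$-comparable sets that contains $\var$ and $\w$ and is closed under finite modifications. A {\em cut} of $\C$ is a pair $(J,Q)$, where $J$ is a nonempty initial segment of $\C$ and $Q=\C\setminus J$. The cut is {\em countable} if $J$ has a countable cofinal subset and $Q$ has a countable (possibly empty) coinitial subset. It is {\em sealed} if:
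\begin{enumerate}[label=(S\arabic*)]
\item every countable subset of $J$ has an upper bound in $J$, and every countable subset of $Q$ has a lower bound in $Q$;
\item for every upper bound $B\subseteq\w$ of $J$ there is $q\in Q$ with $q\subseteq^*B$.
\end{enumerate}
\end{definition}

In a sealed cut, $J$ has no largest element by (S2). So by (S1) a sealed cut is not countable.

\begin{theorem}\label{constr}
Let $\C$ be a $*$-chain that has a sealed cut and all of whose cuts are countable or sealed. Then there is a noncompact zero-dimensional Nyikos topological semilattice.
\end{theorem}

\begin{proof}
The family $\C$ is closed under finite unions. Let $K$ be the set of all $x\subseteq\C$ such that $\var\in x$ and
$$a\cup b\in x\iff a\in x\text{ and }b\in x\qquad(a,b\in\C).$$
With intersection as the operation, $K$ is a closed subsemilattice of the Cantor cube $2^{\C}$. For $x\in K$ put
$$A(x)=\{n\in\w:\{n\}\in x\},\qquad J(x)=\{a\in\C:a\setminus n\in x\text{ for some }n\in\w\}.$$
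The map $A\colon K\to2^\w$ is continuous, $J(x)$ is a nonempty initial segment of $\C$, and $A(x)$ is an upper bound of $J(x)$. A set $a$ is the union of $a\setminus n$ and finitely many singletons, so
\begin{equation}\label{rep}
x=\{a\in J(x):a\subseteq A(x)\}.
\end{equation}
Let $X$ be the set of all $x\in K$ for which the cut $(J(x),\C\setminus J(x))$ is countable. Since $J(x\cap y)=J(x)\cap J(y)$ equals $J(x)$ or $J(y)$, the set $X$ is a subsemilattice of $K$. It is zero-dimensional, and hence regular.

{\em $X$ is separable and noncompact.} For a cofinite set $B$ let $x_B=\{a\in\C:a\subseteq B\}$. Then $J(x_B)=\C$, so $x_B\in X$. The sets $\{x\in K:a\in x,\ b_1,\dots,b_k\notin x\}$ form a base of $K$. If such a set is nonempty, we can pick $n_i\in b_i\setminus a$, and then it contains $x_B$ for $B=\w\setminus\{n_1,\dots,n_k\}$. So the countably many points $x_B$ are dense in $K$. If $(J,Q)$ is sealed, then $J\in K\setminus X$. Thus $X$ is a proper dense subset of $K$.

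{\em $X$ is first-countable.} Let $x\in X$. Choose a countable family $\C_0\subseteq\C$, closed under finite modifications, that contains $\var$, a cofinal subset of $J(x)$ and a coinitial subset of $\C\setminus J(x)$. If $y\in K$ and $y\cap\C_0=x\cap\C_0$, then $A(y)=A(x)$ and $J(y)=J(x)$, so $y=x$ by~\eqref{rep}. Hence $x$ is a $G_\delta$-point of the compact space $K$, and it has a countable local base.

{\em $X$ is countably compact.} Let $(x_n)$ be a sequence in $X$. Passing to a subsequence, we may assume that $(A(x_n))$ converges. Then $A$ is constant on the nonempty compact set $Z$ of cluster points of $(x_n)$ in $K$. By~\eqref{rep}, $Z$ is linearly ordered by inclusion. By compactness it has a least element $y=\bigcap Z$, and
\begin{equation}\label{almost}
a\in y\iff a\in x_n\text{ for all but finitely many }n.
\end{equation}
It suffices to show that $y\in X$. Otherwise the cut $(J,Q)$ with $J=J(y)$ is sealed, and $J(x_n)\neq J$ for all $n$.

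For each $n$ with $J(x_n)\subsetneq J$ pick an element of $J\setminus J(x_n)$. By (S1) these elements have an upper bound $a\in J$. After removing a finite set from it, we have $a\in y$. Since $a\notin x_n$ for all such $n$, there are only finitely many of them. So we may assume that $J\subsetneq J(x_n)$ for every $n$. By (S1) there is $q\in Q\cap\bigcap_nJ(x_n)$. Put
$$B=q\cap\bigcap_nA(x_n).$$
Let $a\in y$. Then $a\subseteq^*q$ and $a\subseteq^*A(x_n)$ for all $n$, while $a\subseteq A(x_n)$ for almost all $n$ by~\eqref{almost}. Hence $a\subseteq^*B$. So $B$ is an upper bound of $J$. By (S2) and a finite modification, there is $q'\in Q$ with $q'\subseteq B$. Now~\eqref{rep} gives $q'\in x_n$ for every $n$. Therefore $q'\in y\subseteq J$, a contradiction.
\end{proof}

\begin{example}\label{tower}
Assume $\mathfrak t=\w_1$. Then there is a strictly increasing sequence $(a_\alpha)_{\alpha<\w_1}$ of subsets of $\w$ all of whose upper bounds are cofinite. Let $\C$ consist of the finite modifications of $\var$, of $\w$ and of the sets $a_\alpha$. The cut $(J,Q)$ in which $Q$ is the family of cofinite sets is sealed, and all other cuts are countable. Theorem~\ref{constr} yields a noncompact zero-dimensional Nyikos topological semilattice $X$.

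If $x\in K\setminus X$, then $J(x)=J$, and so $A(x)$ is cofinite. By~\eqref{rep}, the set $K\setminus X$ is countable. In particular, $X$ is \v Cech-complete.
\end{example}

\section{Noncompact Nyikos semilattices and $\sigma$-linked posets}\label{s5}

Call a family $J\subseteq\mathcal P(\w)$ {\em gapless} if for any upper bounds $B_\alpha$, $\alpha<\w_1$, of $J$ there is an upper bound $B$ of $J$ with $B\subseteq^*B_\alpha$ for all $\alpha$. We shall force the following statement.

\begin{itemize}
\item[$(\Phi)$] Every strictly decreasing sequence $(q_\gamma)_{\gamma<\w_1}$ of subsets of $\w$ has a strictly increasing sequence $(c_\xi)_{\xi<\w_2}$ of lower bounds such that:
\begin{enumerate}[label=(\alph*)]
\item every upper bound of $\{c_\xi:\xi<\w_2\}$ almost contains some $q_\gamma$;
\item $\{c_\xi:\xi<\zeta\}$ is gapless for every $\zeta<\w_2$ of cofinality $\w_1$.
\end{enumerate}
\end{itemize}

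\begin{proposition}\label{phi}
If $\mathfrak t=\mathfrak c=\w_2$ and $(\Phi)$ holds, then there is a $*$-chain satisfying the hypothesis of Theorem~\ref{constr}.
\end{proposition}

\begin{proof}
We consider two further types of cuts $(J,Q)$. For each we choose a sequence $(e_\xi)_{\xi<\w_2}$ lying strictly between $J$ and $Q$. Inserting this sequence, with its finite modifications, splits $(J,Q)$ into cuts indexed by $\zeta\leq\w_2$. The $\zeta$th cut separates $\{e_\xi:\xi<\zeta\}$ from $\{e_\xi:\xi\geq\zeta\}$.

{\em Type A:} $J$ has a largest element $b$, and $Q$ has a coinitial strictly decreasing sequence $(q_\gamma)_{\gamma<\w_1}$. Apply $(\Phi)$ to $(q_\gamma\setminus b)_{\gamma<\w_1}$ and put $e_\xi=b\cup c_{1+\xi}$. The $\zeta$th cut is sealed if $\zeta=\w_2$, by (a). It is of type B, defined below, if $\operatorname{cf}\zeta=\w_1$, by (b). Otherwise it is countable.

{\em Type B:} $Q$ has a least element $q$, and $J$ is gapless and has a cofinal strictly increasing $\w_1$-sequence. As $\mathfrak t>\w_1$, from any upper bound of $J$ we can remove an infinite set and still have an upper bound. List the upper bounds of $J$ as $(B_\xi)_{\xi<\w_2}$. Since $J$ is gapless, we can recursively choose an upper bound $e_\xi$ of $J$ strictly below $q$, $B_\xi$ and all earlier $e_\eta$. The $\zeta$th cut is sealed if $\zeta=\w_2$, of type A if $\operatorname{cf}\zeta=\w_1$, and countable otherwise.

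Let $\C_0$ be the least $*$-chain containing some strictly decreasing $\w_1$-sequence. One of its cuts is of type A, and the others are countable. Obtain $\C_{n+1}$ by making the above insertion in every cut of $\C_n$ of type A or B, and let $\C=\bigcup_n\C_n$.

Suppose that a $*$-chain is enlarged and nothing is inserted in its cut $(J,Q)$. Then $(J,Q)$ is the trace of a unique cut $(J',Q')$ of the larger chain. Here $J$ is cofinal in $J'$ and $Q$ is coinitial in $Q'$, so the two cuts are of the same kind. By induction, every cut of $\C_n$ is countable, sealed, or of type A or B. Also, the sealed cut of $\C_1$ determines a sealed cut of $\C$.

Let $(J,Q)$ be any cut of $\C$. If its trace on some $\C_n$ is countable or sealed, then nothing is ever inserted there, and $(J,Q)$ is countable or sealed. Otherwise its traces are alternately of types A and B. Then $J\cap\C_n$ has a largest element for even $n$, and $Q\cap\C_n$ has a least element for odd $n$. So $(J,Q)$ is countable.
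\end{proof}

The chain condition of our forcing will come from a multidimensional $\Delta$-system argument. For $m\geq1$ identify $[\w_1]^m$ with the set of increasing $m$-tuples, and write $a\lhd b$ if $a_1<b_1<a_2<b_2<\dots<a_m<b_m$.

\begin{lemma}\label{thin}
Let $f\colon[\w_1]^m\to\w$ and $g\colon[\w_1]^m\to[\w_1]^{<\w}$. There are $\delta_0<\w_1$ and a $\lhd$-preserving map $e\colon[\w_1]^m\to[\w_1]^m$ such that $f\circ e$ is constant and $g(e(a))\cap g(e(b))\subseteq\delta_0$ whenever $a\lhd b$.
\end{lemma}

\begin{proof}
We extend $f$ and $g$ to shorter increasing tuples $t$ by downward induction on the length. Choose an uncountable set $Y_t\subseteq\w_1$ above $t$ such that, for $\gamma\in Y_t$, the numbers $f(t\cat\gamma)$ have a common value $f(t)$ and the sets $g(t\cat\gamma)$ form a $\Delta$-system with root $g(t)$.

Put $e(\var)=\var$ and take $\delta_0\supseteq g(\var)$. We define an increasing continuous sequence $(\delta_\alpha)_{\alpha<\w_1}$ of countable ordinals together with $e$. At step $\alpha$, consider the countably many increasing tuples $t$ of length less than $m$ with entries below $\alpha$. For each of them pick $\gamma\in Y_{e(t)}$ such that the set
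$$\{\gamma\}\cup\big(g(e(t)\cat\gamma)\setminus g(e(t))\big)$$
misses $\delta_\alpha$, and put $e(t\cat\alpha)=e(t)\cat\gamma$. Let $\delta_{\alpha+1}$ contain all these sets.

For $a\in[\w_1]^m$ we have $f(e(a))=f(\var)$. The $l$th entry of $e(a)$ lies in $[\delta_{a_l},\delta_{a_l+1})$, and $g(e(a))\setminus\delta_0$ is covered by these $m$ intervals. The lemma follows.
\end{proof}

When we look for a pair $a\lhd b$ in a family indexed by $[\w_1]^m$, we may first compose the family with such a map $e$. We call this {\em thinning}.

We now describe the forcing. Its ingredients are a variant of Hechler's poset for adding a tower~\cite{He} and the usual poset for filling a gap (see~\cite{La,Sch}). For iterated forcing we follow~\cite{Kun}.

Assume GCH. Partition $\w_2$ into unbounded sets $\Lambda$, $T_\nu$ and $R_{\nu,\zeta}$ such that $\min T_\nu\geq\nu$ and $\min R_{\nu,\zeta}\geq\zeta$. Here $\nu<\w_2$, and $\zeta<\w_2$ ranges over the ordinals for which $T_\nu\cap\zeta$ has cofinality $\w_1$. Put
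$$T=\bigcup_\nu T_\nu,\qquad I=T\cup(\w_2\times\w_1).$$
For $i,j\in I$ write $i\prec j$ if, for some $\nu$, we have $i\in T_\nu$ and either $i<j\in T_\nu$ or $j\in\{\nu\}\times\w_1$. This relation is transitive. For $F\subseteq I$ let $F\rs\lambda=F\setminus(T\setminus\lambda)$; thus pairs are never removed.

We define a finite support iteration $(\PP_\lambda)_{\lambda\leq\w_2}$, whose conditions are viewed as finite partial functions. Let $V_\lambda$ denote the extension by $\PP_\lambda$. At each stage $\nu$, bookkeeping supplies a strictly decreasing sequence $(c_{(\nu,\gamma)})_{\gamma<\w_1}\in V_\nu$ of subsets of $\w$. At each stage $\xi\in T$ we add a set $c_\xi\subseteq\w$, in such a way that $i\prec j$ implies $c_i\subseteq^*c_j$. A finite set $F\subseteq I$ is {\em $n$-coherent} if $c_i\setminus n\subseteq c_j$ for all $i\prec j$ in $F$. For $F\subseteq I\rs\lambda$ this is a statement about sets in $V_\lambda$. The iterand at stage $\xi$ is defined in $V_\xi$ as follows.

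\begin{enumerate}[label=(\arabic*)]
\item If $\xi\in\Lambda$, it is a $\sigma$-linked poset of size at most $\w_1$ supplied by bookkeeping.

\item If $\xi\in T$, it consists of the triples $(n,s,F)$, where $s\subseteq n\in\w$ and $F\subseteq I\rs\xi$ is finite and $n$-coherent. We put $(n',s',F')\leq(n,s,F)$ if $n'\geq n$, $s'\cap n=s$, $F'\supseteq F$, and
$$c_i\cap[n,n')\subseteq s'\ \text{ for }i\in F,\ i\prec\xi;\qquad s'\setminus n\subseteq c_j\ \text{ for }j\in F,\ \xi\prec j.$$
The set $c_\xi$ is the union of the {\em stems} $s$ in the generic filter.

\item If $\xi\in R_{\nu,\zeta}$, it consists of the quadruples $(n,s,F,B)$, where $s\subseteq n\in\w$, the set $F\subseteq T_\nu\cap\zeta$ is finite, $B$ is an upper bound of $\{c_i:i\in T_\nu\cap\zeta\}$, and $c_i\setminus n\subseteq B$ for $i\in F$. We put $(n',s',F',B')\leq(n,s,F,B)$ if $n'\geq n$, $s'\cap n=s$, $F'\supseteq F$, $B'\subseteq B$, and
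$$\bigcup_{i\in F}c_i\cap[n,n')\subseteq s'\setminus n\subseteq B.$$
\end{enumerate}

In (2) we can increase $n$ to any $n'$ by adding to $s$ the sets $c_i\cap[n,n')$ with $i\in F$ and $i\prec\xi$. For large $n'$ we can then add any given element of $I\rs\xi$ to $F$. The triple $(n,s,F)$ forces that $c_\xi\cap n=s$ and that $F\cup\{\xi\}$ is $n$-coherent. Hence the required almost inclusions hold. In the same way, the union of the stems in (3) is an upper bound of $\{c_i:i\in T_\nu\cap\zeta\}$ that is almost contained in every upper bound from $V_\xi$.

Let $F\subseteq I\rs\lambda$ be finite. A condition $p\in\PP_\lambda$ is {\em $(n,F)$-normal} if $T\cap\dom p=T\cap F$ and, for each $\xi$ in this set, $p(\xi)$ is the canonical name of a triple $(n,s_\xi,F\rs\xi)$. Such a condition forces that $F$ is $n$-coherent and that $c_\xi\cap n=s_\xi$ for $\xi\in F\cap T$.

\begin{lemma}\label{normal}
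For $p\in\PP_\lambda$, $n_0\in\w$ and a finite set $F_0\subseteq I\rs\lambda$, there is an $(n,F)$-normal extension of $p$ with $n\geq n_0$ and $F\supseteq F_0$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Only the case $\lambda=\xi+1$ with $\xi\in T$ needs an argument. We may assume that $\xi\in\dom p$ and that $p\rs\xi$ decides $p(\xi)=(k,s,H)$. Take an $(n,F')$-normal $r\leq p\rs\xi$ with $n\geq\max\{k,n_0\}$ and $F'\supseteq H\cup(F_0\rs\xi)$. Let $s_i$ be its stems, and put $s'=s\cup\bigcup\{s_i\setminus k:i\in H,\ i\prec\xi\}$. Adding to $r$ the value $(n,s',F')$ at $\xi$ gives an $(n,F'\cup\{\xi\})$-normal extension of $p$.
\end{proof}

Two finite sequences $\sigma,\tau$ in $I$ of equal length are {\em $n$-twins} if the union of their ranges is $n$-coherent and $c_{\sigma(l)}\cap n=c_{\tau(l)}\cap n$ whenever $\sigma(l),\tau(l)\in T$. They are {\em twins} if they are $n$-twins for some $n$. Note that $n$-twins for which these equalities also hold with $k$ in place of $n$ are $\max\{n,k\}$-twins.

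\begin{lemma}\label{key}
Let $\lambda\leq\w_2$ and $m\geq1$. For $a\in[\w_1]^m$ let $p_a\in\PP_\lambda$, and let $\sigma_a$ be a finite sequence in $I\rs\lambda$. Then there are $a\lhd b$ and a common extension of $p_a$ and $p_b$ forcing that $\sigma_a$ and $\sigma_b$ are twins. In particular, $\PP_\lambda$ is ccc.
\end{lemma}

\begin{proof}
We use induction on $\lambda$, for all $m$ simultaneously. If $\lambda=0$, it is enough to make the length of $\sigma_a$ constant by thinning.

\smallskip
{\em Case 1: $\lambda=\xi+1$ and $\xi\in\Lambda$.} Fix a name for a partition of the iterand into countably many linked pieces. After extending and thinning, each $p_a\rs\xi$ forces $p_a(\xi)$ into the same piece. Now apply the induction hypothesis to $p_a\rs\xi$ and $\sigma_a$.

\smallskip
{\em Case 2: $\lambda=\xi+1$ and $\xi\in R_{\nu,\zeta}$.} After extending and thinning, $p_a\rs\xi$ forces $p_a(\xi)=(k,s,F_a,\dot B_a)$, where $F_a$ is in the ground model and $k$, $s$, $|F_a|$, $|\sigma_a|$ do not depend on $a$. The set $T_\nu\cap\zeta$ has cofinality $\w_1$. So for each $\gamma<\w_1$ we can pick $j_\gamma\in T_\nu\cap\zeta$ above all the sets $F_a$ with $a\in[\gamma]^m$.

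For $a\cat\gamma\in[\w_1]^{m+1}$, let $\tau_{a\gamma}$ list first $\sigma_a$, then $F_a$ in increasing order, and then $j_\gamma$. Choose $n_{a\gamma}\geq k$ and $p_{a\gamma}\leq p_a\rs\xi$ such that $p_{a\gamma}$ forces $c_{j_\gamma}\setminus n_{a\gamma}\subseteq\dot B_a$ and decides $c_i\cap n_{a\gamma}$ for every entry $i\in T$ of $\tau_{a\gamma}$. Color $a\cat\gamma$ by $n_{a\gamma}$ and the list of these decided sets with their positions.

By thinning and the induction hypothesis for $\xi$ and $m+1$, there are $a\cat\gamma\lhd b\cat\gamma'$ of the same color, $r\leq p_{a\gamma},p_{b\gamma'}$ and $n\in\w$ such that $r$ forces $\tau_{a\gamma}$ and $\tau_{b\gamma'}$ to be $n$-twins. Since the colors agree, we may take $n\geq n_{a\gamma}=n_{b\gamma'}$. We have $a\lhd b$ and $a,b\in[\gamma]^m$, so both $j_\gamma$ and $j_{\gamma'}$ lie above $F_a\cup F_b$. Let $i\in F_b$, and let $i'\in F_a$ be in the corresponding position. Then $r$ forces
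$$c_i\cap[k,n)=c_{i'}\cap[k,n)\subseteq\dot B_a\qquad\text{and}\qquad c_i\setminus n\subseteq c_{j_\gamma}\setminus n\subseteq\dot B_a.$$
So $r$ forces $c_i\setminus k\subseteq\dot B_a$ for $i\in F_b$ and, symmetrically, $c_i\setminus k\subseteq\dot B_b$ for $i\in F_a$. Adding to $r$ the value $(k,s,F_a\cup F_b,\dot B_a\cap\dot B_b)$ at $\xi$ gives the required common extension.

\smallskip
{\em Case 3: $\lambda$ is a limit ordinal, or $\lambda=\xi+1$ and $\xi\in T$.} By Lemma~\ref{normal}, we may assume that $p_a$ is $(k_a,F_a)$-normal and that $\sigma_a=\tau_a\circ\rho_a$, where $\tau_a$ is a one-to-one enumeration of $F_a$ and $\rho_a$ is a map between finite ordinals.

If $\lambda=\xi+1$, put $\delta=\xi$. If $\lambda$ is a limit, we arrange that for some $\delta<\lambda$,
$$\dom p_a\cap\dom p_b\subseteq\delta\qquad\text{whenever }a\lhd b.$$
For $\lambda=\w_2$ the domains have a common bound. For $\operatorname{cf}\lambda=\w$ they have one after thinning. For $\operatorname{cf}\lambda=\w_1$, fix an increasing cofinal sequence $(\lambda_\alpha)_{\alpha<\w_1}$ in $\lambda$, apply Lemma~\ref{thin} to
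$$g(a)=\big\{\min\{\alpha:\eta<\lambda_\alpha\}:\eta\in\dom p_a\big\},$$
and put $\delta=\lambda_{\delta_0}$.

Thin once more, so that none of the following depends on $a$: the number $k_a=k$; the map $\rho_a$; the length of $\tau_a$; the sets of positions of $\tau_a$ with entries in $T$ and in $T\cap\delta$; the relation induced by $\prec$ on the positions; and the stem of $p_a$ at each position with entry in $T$.

Apply the induction hypothesis to the conditions $p_a\rs\delta$ and the subsequences of $\tau_a$ formed by the entries in $I\rs\delta$. We obtain $a\lhd b$, $n\in\w$ and a common extension $r\in\PP_\delta$ of $p_a\rs\delta$ and $p_b\rs\delta$ forcing the two subsequences to be $n$-twins. As the stems agree, we may take $n\geq k$. Put $H=F_a\cup F_b$. We may assume that $r$ decides $c_i\cap n$ to be $u_i$ for each $i\in H\cap T\cap\delta$.

For $z\in\{a,b\}$ and $\eta\in(F_z\cap T)\setminus\delta$, let $s^z_\eta$ be the stem of $p_z(\eta)$ and put
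\begin{equation}\label{u}
u_\eta=s^z_\eta\cup\bigcup\{u_i\setminus k:i\in F_z\cap T\cap\delta,\ i\prec\eta\}.
\end{equation}
By the last thinning and the choice of $r$, entries of $\tau_a$ and $\tau_b$ in the same position receive the same set. An ordinal $\eta\geq\delta$ can belong to both domains only if $\lambda=\delta+1$ and $\eta=\delta\in T$. In that case it has the same position in $\tau_a$ and $\tau_b$. So~\eqref{u} is unambiguous.

Extend $r$ to a function $r'$ as follows. For $\eta\in(H\cap T)\setminus\delta$ let $r'(\eta)=(n,u_\eta,H\rs\eta)$. At every other point $\eta\geq\delta$ of $\dom p_a\cup\dom p_b$, copy the value of the one condition defined there. We show by induction on $\eta\in[\delta,\lambda]$ that $r'\rs\eta$ is a condition extending $p_a\rs\eta$ and $p_b\rs\eta$, and that it forces $H\rs\eta$ to be $n$-coherent.

Only the passage from $\eta$ to $\eta+1$ with $\eta\in H\cap T$ needs checking. By the inductive assumption, $r'\rs\eta$ forces that $r'(\eta)$ belongs to the iterand. Consequently $r'\rs(\eta+1)$ forces that $H\rs(\eta+1)$ is $n$-coherent. Let $\eta\in F_z$. Then $r'\rs\eta$ forces $r'(\eta)\leq(k,s^z_\eta,F_z\rs\eta)$, for the following reasons.
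\begin{itemize}
\item If $i\in F_z$, $i\prec\eta$ and $i<\delta$, then $c_i\cap[k,n)\subseteq u_\eta$ by~\eqref{u}.
\item If $i\in F_z$, $i\prec\eta$ and $i\geq\delta$, then $i$ and $\eta$ have the same $\prec$-predecessors below $\delta$. So $c_i\cap[k,n)=u_i\setminus k=u_\eta\setminus k$.
\item If $j\in F_z\rs\eta$ and $\eta\prec j$, then every $i$ occurring in~\eqref{u} satisfies $i\prec j$. As $F_z\rs\eta$ is $k$-coherent, $u_\eta\setminus k\subseteq c_j$.
\end{itemize}
Thus $r'$ extends $p_a$ and $p_b$. It forces that $\tau_a$ and $\tau_b$ are $n$-twins, and hence that $\sigma_a$ and $\sigma_b$ are.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{linked}}]
Lemma~\ref{key} applies to each initial part of the iteration, whichever names have been supplied. So, by induction, for $\lambda<\w_2$ the poset $\PP_\lambda$ is ccc, has a dense subset of size at most $\w_1$, and preserves GCH. The usual bookkeeping therefore ensures that every strictly decreasing $\w_1$-sequence of subsets of $\w$ in $V_{\w_2}$ is supplied at some stage. It also ensures that every $\sigma$-linked poset of size at most $\w_1$ in $V_{\w_2}$ is, up to isomorphism, used at cofinally many stages. Hence $V_{\w_2}$ satisfies $\MA(\sigma\text{-linked})$ and $\mathfrak t=\mathfrak c=\w_2$.

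We verify $(\Phi)$ for $q_\gamma=c_{(\nu,\gamma)}$, using the increasing sequence $(c_\xi)_{\xi\in T_\nu}$ of lower bounds. Let $\xi\in T_\nu$, and let $A\in V_\xi$ have infinite intersection with every $q_\gamma$. Given a triple $(n,s,F)$, we can extend it by putting into the stem an arbitrarily large element of $A$ that lies in all $c_j$ with $j\in F$ and $\xi\prec j$. So $A\cap c_\xi$ is infinite.

Taking $A=\w\setminus c_\eta$ with $\eta\in T_\nu\cap\xi$, we see that the sequence is strictly increasing. If $B$ is an upper bound of the sequence, choose $\xi\in T_\nu$ with $B\in V_\xi$. Then $\w\setminus B$ has finite intersection with $c_\xi$, and therefore with some $q_\gamma$. This is (a). Finally, let $T_\nu\cap\zeta$ have cofinality $\w_1$. Any $\w_1$ upper bounds of $\{c_i:i\in T_\nu\cap\zeta\}$ belong to $V_\xi$ for some $\xi\in R_{\nu,\zeta}$, and stage $\xi$ adds an upper bound below all of them. This is (b).

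It remains to apply Proposition~\ref{phi} and Theorem~\ref{constr} in $V_{\w_2}$.
\end{proof}

\begin{remark}\label{gaps}
In $V_{\w_2}$ we have $\mathfrak t>\w_1$, and there is a gapless strictly increasing $\w_1$-sequence. Such a sequence is not the lower half of an $(\w_1,\w_1)$-gap. This contradicts the assertion of~\cite{Sp} that $\mathfrak t>\w_1$ alone makes every increasing $\w_1$-sequence the lower half of such a gap. We have not traced the discrepancy to a particular step of~\cite{Sp}. There is no conflict with the same conclusion under $\MA$ for all ccc posets, which is the form recorded in~\cite[Section 3]{BC}.
\end{remark}

\section{Proof of the main result and final remarks}\label{s6}

\begin{proof}[{\bf Proof of Main Theorem~\ref{main}}]
(i) Let $S$ be a Nyikos inverse topological semigroup. We saw in the proof of Theorem~\ref{crit} that inversion is continuous in $S$. So $x\mapsto xx^{-1}$ retracts $S$ onto $E(S)$, and $E(S)$ is a Nyikos topological semilattice. By Propositions~\ref{inc} and~\ref{dec}, it has no $\w_1$-chain. By Theorem~\ref{crit}, $S$ is compact.

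(ii) This is Example~\ref{tower}.

The hypothesis of (i) follows from Martin's Axiom with $\neg$CH, and that of (ii) follows from CH. Since semilattices are inverse semigroups, both Conjecture~\ref{conj} and its negation are consistent relative to ZFC.
\end{proof}

Example~\ref{tower} shows that, in ZFC, local compactness in Theorem~\ref{thB} cannot be weakened to \v Cech-completeness. However, it is needed only for the idempotents.

\begin{corollary}
A Nyikos inverse topological semigroup $S$ is compact if and only if $E(S)$ is locally compact.
\end{corollary}

\begin{proof}
If the Nyikos semilattice $E(S)$ is locally compact, then it is compact by Theorem~\ref{thB}. Both implications now follow from Theorem~\ref{crit}.
\end{proof}

Separability cannot be omitted from Main Theorem~\ref{main}(i), as the ordinal $\w_1$ with the operation $\min$ shows. Without it, the following remains true.

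\begin{corollary}
Assume $\MA(\text{precaliber }\w_1)$. In a first-countable countably compact inverse topological semigroup, every countable set has compact closure.
\end{corollary}

\begin{proof}
A countable set generates a countable inverse subsemigroup. Since multiplication and inversion are continuous, its closure is a Nyikos inverse topological semigroup, and Main Theorem~\ref{main}(i) applies.
\end{proof}

Both of our counterexamples are built from $\w_1$-towers that are not halves of $(\w_1,\w_1)$-gaps. We do not know whether this is unavoidable.

\begin{problem}
Suppose that every strictly $\subseteq^*$-increasing $\w_1$-sequence of subsets of $\w$ is the lower half of an $(\w_1,\w_1)$-gap. Does Conjecture~\ref{conj} follow?
\end{problem}

\end{document}
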